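\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\ft}{\mathsf t}
\newcommand{\fD}{\mathsf D}
\newcommand{\fm}{\mathsf m}
\newcommand{\bo}{\mathbf o}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Random integrate-and-fire networks]{The mean-field limit of random integrate-and-fire networks and the validity of their Fokker-Planck equation}
\author{Claude}
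\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Fokker-Planck description of a network of leaky integrate-and-fire neurons, both the drift and the diffusion coefficient depend on the firing rate. We study when this equation is the limit of a spiking network. The network has a hard threshold, pulse coupling and independent random synapses of size $K^{-1/2}$, and the number $K$ of synapses per neuron tends to infinity at an arbitrary rate. With a delay and a refractory period, it converges to a single neuron driven by a Gaussian process whose covariance is determined by the neuron's own spike train. The same description holds for every limit point of a balanced inhibitory network without delay. The limit solves the Fokker-Planck equation if successive kicks at a synapse are asymptotically uncorrelated. Otherwise, and in particular for fixed weights, it solves the equation up to an explicit time and at no later time. For independent kicks with neither delay nor refractory period, we derive the full nonlinear equation and prove convergence through its blow-ups. The main tool is a rearrangement of the synapses that depends on the whole trajectory and yet preserves their law.
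\end{abstract}

\maketitle

\section{Introduction}

The leaky integrate-and-fire network is a standard model for a population of spiking neurons. We normalize the firing voltage to $1$ and the reset voltage to $0$. While neuron $i\in[n]=\{1,\dots,n\}$ is active, its voltage satisfies
\begin{equation}\label{network}
dX^i_t=(\mu_n-X^i_t)\,dt+\sqrt{2a_0}\,dB^i_t+\sum_{j=1}^n\sum_{k\ge1}W^k_{ij}\,\delta_{T^j_k+d}(dt).
\end{equation}
Here $a_0>0$, the $B^i$ are Brownian motions, $T^j_k$ is the time of the $k$-th spike of neuron $j$, and $W^k_{ij}$ is the kick that this spike gives to neuron $i$ after a delay $d\ge0$. A neuron fires when its voltage reaches $1$. It is then held at $0$ for a refractory period $r\ge0$.

The regime of interest in neuroscience is the one in which a neuron has a large number $K$ of synapses of size $K^{-1/2}$, so that its recurrent input has fluctuations of order one \cite{vVS}. Amit, Brunel and Hakim \cite{AB,BH,Brunel} treated the incoming spikes as a Poisson process. This leads to the following equation for the voltage density $f$ and the firing rate $N$:
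\begin{equation}\label{FP}
\left\{
\begin{aligned}
&\partial_tf+\partial_x\big[(-x+\mu+bN(t-d))f\big]-\big(a_0+a_1N(t-d)\big)\partial_{xx}f=N(t-r)\delta(x),\\
&f(1,t)=0,\qquad N(t)=-\big(a_0+a_1N(t-d)\big)\partial_xf(1^-,t),\qquad f(\cdot,0)=\fin .
\end{aligned}
\right.
\end{equation}
For $d=r=0$ this is the nonlinear noisy leaky integrate-and-fire equation of \cite{CCP}, whose solutions can blow up in finite time \cite{CCP,CPSS}.

Only part of the passage from \eqref{network} to \eqref{FP} has been justified. Liu, Wang, Zhang and Zhou \cite{LWZZ} proved that the density of a single neuron is a classical solution when $b=a_1=d=r=0$. They left open the dependence of the drift and of the diffusion on $N$. The term $bN$ was obtained from weights $b/n$ by Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}; see \cite{IT,JZ,HPRS} for other mean-field limits. Such weights create no fluctuations, so they give $a_1=0$. A noise that depends on the activity was derived in \cite{ELL}, for neurons that fire with an intensity and all receive the same random kick. To our knowledge the term $a_1N$ in \eqref{FP} has not been derived from a network.

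There is also a reason to doubt this term. A fixed synapse gives the same kick at every spike, so a sum of many spike trains remembers the correlations within each of them \cite{Lindner,CR}. The physics literature therefore proposes a coloured Gaussian input, to be determined self-consistently \cite{Lerchner,DWL}. For networks of rate units this is the dynamical mean-field theory of \cite{SCS}, and limits of this type have been proved; see \cite{BAG,DLZ,FT,Touboul}. In those models the interaction is a drift, which can be handled by Girsanov's theorem or by Lipschitz estimates. Neither tool applies directly to pulses and a hard threshold. Balanced limits for other neuron models are studied in \cite{MV,QT}.

The goal of this paper is to find the limit of \eqref{network} and to decide when it is \eqref{FP}. For $d,r>0$ we prove convergence to the self-consistent Gaussian model, for every $K\to\infty$ with $K\le n$ (Theorem \ref{thm_delay}). We obtain the same description for the limit points of a balanced inhibitory network with $d=0$ (Theorem \ref{thm_bal}). Whether the limit solves the Fokker-Planck equation depends on one number, the correlation $\rho$ between two kicks at the same synapse. It does if $\rho=0$, and it fails after time $d+r$ if $\rho>0$ (Theorem \ref{thm_FP}). Finally, for independent kicks and $d=r=0$ we derive \eqref{FP} with both nonlinearities, which answers the question of \cite{LWZZ}, and we follow the network through blow-up (Theorem \ref{thm_inst}).

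The difficulty is that the spike trains depend on the weights that multiply them. A stability argument is not to be expected when $d=0$. Heuristically, an error $\ep$ in the inputs changes the spikes of a fraction $\ep$ of the neurons, and this changes the inputs by $\sqrt\ep$. We use a combinatorial argument instead. We sort the synapses of a neuron in the lexicographic order of the presynaptic spike trains. After a small modification of the dynamics, the trajectory can be reconstructed from the sorted synapses. Sorting is therefore an injective map of a finite set into itself, so it preserves the uniform law, and the sorted synapses are again independent. This plays the role that conditioning plays for Gaussian matrices \cite{Bolthausen}, and it needs no lower bound on the growth of $K$.

Three restrictions should be noted. We do not prove that the balanced limit point is unique. Correlated kicks are treated only for $r>0$. The synapses are independent, so in Theorems \ref{thm_delay} and \ref{thm_inst} the sign of a kick belongs to the synapse and not to the presynaptic neuron.

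Section \ref{sec_pre} contains the main results, the construction of the network and its basic properties. Section \ref{sec_sort} develops the rearrangement and proves Theorems \ref{thm_delay} and \ref{thm_bal}. Section \ref{sec_FP} proves Theorems \ref{thm_FP} and \ref{thm_inst}. The constants $c,C>0$ may depend on the model parameters and on the time horizon $T$, but never on $n$.

\section{Preliminaries and Main Results}\label{sec_pre}

\subsection{Main Results}

The initial voltages, the Brownian motions and the sequences $W_{ij}=(W^k_{ij})_{k\ge1}$, $i,j\in[n]$, are all independent. The $X^i_0$ have a common law $\fin$ with bounded support, and $X_0^i<1$ almost surely. There are no spikes before time $0$. The $W_{ij}$ have a common law, which depends on $n$ and is exchangeable in $k$. We assume throughout that, for some $K=K_n\le n$ with $K\to\infty$,
\begin{equation}\label{weights}
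\begin{gathered}
|W^1_{ij}|\le CK^{-1/2},\qquad \prob(W^1_{ij}\ne0)\le K/n,\\
n\Var(W^1_{ij})\to2a_1>0,\qquad n\Cov(W^1_{ij},W^2_{ij})\to2a_1\rho .
\end{gathered}
\end{equation}
Fixed weights give $\rho=1$, and kicks that are redrawn at each spike give $\rho=0$. Fixed weights on a sparse random graph, where each transmission succeeds with probability $p_n$, give $\rho=\lim p_n$.

Let $M^i_t$ be the number of spikes of neuron $i$ up to time $t$, and let $w_n=\E W^1_{ij}$. Define
\begin{gather*}
m_n(t)=\frac1n\sum_iM^i_t,\qquad D_n(t)=m_n(t-d),\qquad h_n(t)=\mu_nt+nw_nD_n(t),\\
G^i_t=\sum_j\sum_{k\le M^j_{t-d}}(W^k_{ij}-w_n).
\end{gather*}
The cumulative input of neuron $i$ is $h_n+\sqrt{2a_0}B^i+G^i$. Let $\nu_n$ be the empirical measure of the $n$ points $(X^i_0,B^i,G^i,(T^i_k)_k)$, observed on $[0,T]$.

Let $h$ be continuous with $h(0)=0$. We call a law $\nu$ of $(X_0,B,G,(T_k)_k)$ \emph{self-consistent with drive $h$} if the following conditions hold.
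\begin{itemize}
\item[(a)] $X_0$, $B$ and $G$ are independent, $X_0$ has law $\fin$, $B$ is a Brownian motion, and $G$ is a continuous centered Gaussian process.
\item[(b)] The $T_k$ are the spike times of a neuron with cumulative input $h+\sqrt{2a_0}B+G$.
\item[(c)] With $M_t=\#\{k:T_k\le t\}$ and $m(t)=\E M_t$,
\begin{equation}\label{cov}
\E\,G_sG_t=2a_1\Big[(1-\rho)\,m(s\wedge t-d)+\rho\,\E\big(M_{s-d}M_{t-d}\big)\Big].
\end{equation}
\end{itemize}

\begin{theorem}\label{thm_delay}
Let $d>0$, $r>0$, $\mu_n\to\mu$ and $nw_n\to b$. For every $T$ there is exactly one self-consistent law $\nu$ on $[0,T]$ whose drive is $h(t)=\mu t+b\,m(t-d)$, and $\nu_n\to\nu$ in probability.
\end{theorem}

In the next theorem all synapses are inhibitory. Then $\beta_n=-nw_n$ lies between $c\sqrt K$ and $C\sqrt K$ by \eqref{weights}, and the mean recurrent input diverges. The basic example has $W^k_{ij}=-J/\sqrt K$ on the edges of a directed Erd\H{o}s--R\'enyi graph of mean degree $K$, and $\mu_n=JN_*\sqrt K$.

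\begin{theorem}\label{thm_bal}
Let $d=0$, $r>0$, $W^k_{ij}\le0$ and $\mu_n=\beta_nN_*$ with $0<N_*<1/r$. Suppose that $1$ belongs to the support of $\fin$. Then for every $T$:
\begin{itemize}
\item[(i)] $\sqrt K\sup_{t\le T}|m_n(t)-N_*t|$ is bounded in probability;
\item[(ii)] $(h_n,\nu_n)$ is tight, and for every limit point $(h,\nu)$, almost surely, $h$ is continuous and $\nu$ is self-consistent with drive $h$ and $m(t)=N_*t$.
\end{itemize}
\end{theorem}

To compare these limits with \eqref{FP}, we write the equation in integral form. Put $dm=N\,dt$ and replace $(\mu+bN(t-d))\,dt$ by $dh$. Define
\begin{gather*}
H(t)=\int_0^te^s\,dh(s),\qquad \theta(t)=\int_0^te^{2s}\big(a_0\,ds+a_1\,dm(s-d)\big),\\
y_F(t)=e^t-H(t),\qquad y_R(t)=-H(t),\qquad \Gamma_\theta(y)=(4\pi\theta)^{-1/2}e^{-y^2/4\theta}.
\end{gather*}
Extend $f(\cdot,t)$ by zero to $\R$, and let $u(\cdot,t)$ be its image under $x\mapsto e^tx-H(t)$. This change of variables, used in \cite{CGGS,LWZZ}, turns \eqref{FP} into a heat equation with a sink and a source. Duhamel's formula reads
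\begin{equation}\label{mild}
\begin{aligned}
u(y,t)=\Gamma_{\theta(t)}*\fin(y)&-\int_0^t\Gamma_{\theta(t)-\theta(s)}(y-y_F(s))\,dm(s)\\
&+\int_0^t\Gamma_{\theta(t)-\theta(s)}(y-y_R(s))\,dm(s-r).
\end{aligned}
\end{equation}
This is the \emph{mild form} of the Fokker-Planck equation. It makes sense whenever $h$ and $m$ are continuous.

\begin{theorem}\label{thm_FP}
Let $r>0$, let $\nu$ be self-consistent with drive $h$, and let $f(\cdot,t)$ be the law of $X_t$ restricted to the event that the neuron is active.
\begin{itemize}
\item[(i)] If $\rho=0$, then \eqref{mild} holds for every $t>0$.
\item[(ii)] If $\rho>0$, then \eqref{mild} holds for $0<t\le d+r$ and fails for every $t>d+r$.
\end{itemize}
\end{theorem}

The negative statement applies to the network for every delay, including $d=0$.

\begin{corollary}\label{cor_no}
Let $\rho>0$, $r>0$, $d\ge0$, $\mu_n\to\mu$, $nw_n\to b$ and $d+r<t<T$. Suppose that along a subsequence, in probability, $m_n$ converges on $[0,T]$ to a continuous function $m$, and the empirical distribution of the active voltages at time $t$ converges to $f(\cdot,t)$. Then $(f,m)$ does not satisfy the mild form of \eqref{FP} at time $t$.
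\end{corollary}

We turn to $d=r=0$, where a positive fraction of the network can fire at one instant. We describe the limit in a clock $\tau$ that counts both physical time $\ft$ and delivered spikes $\fD$. The unknowns are nondecreasing functions $\ft,\fD$ that vanish at $0$ and satisfy $a_0\ft(\tau)+a_1\fD(\tau)=\tau$. Let $X_0$ have law $\fin$, and let
\begin{equation}\label{tauX}
dX_\tau=(\mu-X_\tau)\,d\ft(\tau)+b\,d\fD(\tau)+\sqrt2\,dB_\tau ,
\end{equation}
with an immediate reset from $1$ to $0$. Let $\fm(\tau)$ be the expected number of resets up to $\tau$. The system is closed by
\begin{equation}\label{clock}
a_0\ft(\tau)=\max_{\sigma\le\tau}\big(\sigma-a_1\fm(\sigma)\big).
\end{equation}

\begin{theorem}\label{thm_inst}
Let $d=r=0$, $\mu_n\to\mu$ and $nw_n\to b$. Suppose that the $W^k_{ij}$ are independent in $k$ and that $\fin$ has compact support in $(-\infty,1)$. Then \eqref{tauX}--\eqref{clock} has exactly one solution. Put $\tau(t)=\sup\{\tau:\ft(\tau)\le t\}$, and let $f(\cdot,t)$ be the law of $X_{\tau(t)}$.
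\begin{itemize}
\item[(i)] At every continuity point $t<\ft(\infty)$ of $\tau(\cdot)$, we have $n^{-1}\sum_i\delta_{X^i_t}\to f(\cdot,t)$ and $m_n(t)\to\fm(\tau(t))$ in probability.
\item[(ii)] There is $T^*>0$ such that $N(t)=\frac{d}{dt}\fm(\tau(t))$ is continuous on $[0,T^*)$ and $f$ is a classical solution of \eqref{FP} on $(0,T^*)$. That is, $f$ is continuous, it is $C^{2,1}$ away from $x=0,1$ and satisfies the equation there, the boundary conditions hold, $f(\cdot,t)\to\fin$ weakly as $t\to0$, and
\[
(a_0+a_1N(t))\big(\partial_xf(0^-,t)-\partial_xf(0^+,t)\big)=N(t).
\]
If $T^*<\infty$, then $N$ is unbounded on $[0,T^*)$.
\item[(iii)] If $b<1$, then $\ft(\infty)=\infty$, so the convergence in (i) is global in time.
\end{itemize}
\end{theorem}

\begin{remark}
The clock $\tau$ is not new. Dou and Zhou \cite{DZ} used it to continue \eqref{FP} past blow-up, and proved that their continuation is global when $b<1$. In our notation their rule is $a_0\ft'=(1-a_1\fm')_+$. The network selects \eqref{clock} instead, in which physical time resumes only after all waiting spikes have been delivered. A rule of this kind was proposed, for a mean-field model without leak, by Taillefumier with Whitman \cite{TW} and with Papadopoulos \cite{PT}.
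\end{remark}

\subsection{Construction of the Network}

A neuron fires as soon as its voltage is at least $1$. It is then set to $0$ and, if $r>0$, ignores its input until $r$ units of time have passed. Spikes that fall due at the same instant are delivered one at a time, in the order of emission with ties broken by label. The threshold is tested after each delivery.

Suppose first that $r>0$. Each neuron fires at most $L=\lfloor T/r\rfloor+1$ times on $[0,T]$. Hence the network is a well-defined function of the initial voltages, the weights and the Brownian paths. We record a neuron as a point
\[
\big(X_0,B,G,(T_k\wedge T)_{k\le L+1}\big)\in\R\times C[0,T]\times D[0,T]\times[0,T]^{L+1},
\]
and use weak convergence of measures on this space. Put $S_0=0$ and $S_k=T_k+r$. On the $k$-th \emph{active period} $[S_{k-1},T_k)$ the voltage equals
\begin{equation}\label{Xk}
X^{(k)}_t=e^{-t}\Big(X_0\ind_{k=1}+\int_{(S_{k-1},t]}e^s\,dI_s\Big),\qquad I=h+\sqrt{2a_0}B+G,
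\end{equation}
with $h=h_n$ in the network. The integral is defined by parts. Condition (b) means that $T_k$ is the first time after $S_{k-1}$ at which $X^{(k)}=1$.

Every self-consistent law has a continuous mean count $m$. Indeed, condition on $X_0$, on $G$, and on $B$ up to a rational time $s<t$. If $S_{k-1}\le s$, then $X^{(k)}_t$ is a nondegenerate Gaussian variable. Hence $\prob(T_k=t)=0$.

Now let $d=r=0$. We run the network in a clock $\tau$ in which each delivery lasts $a_1/n$, with the kicks applied at its end. Physical time stands still during deliveries and advances at speed $1/a_0$ when no spike is waiting. This defines the network for all $\tau\ge0$. Let $\ft_n(\tau)$ be the physical time, let $n\fm_n(\tau)$ be the number of emitted spikes, and put $\fD_n=(\tau-a_0\ft_n)/a_1$. Then $\lfloor n\fD_n\rfloor$ spikes have been delivered. The backlog $\fm_n-\fD_n$ is nonnegative, and $\ft_n$ increases only when it vanishes. Skorokhod's reflection lemma gives
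\begin{equation}\label{clockn}
a_0\ft_n(\tau)=\sup_{\sigma\le\tau}\big(\sigma-a_1\fm_n(\sigma)\big).
\end{equation}

\subsection{Properties of the Network}

In this subsection and in Section \ref{sec_sort} we assume $r>0$. A sequence of processes is \emph{$C$-tight} if it is tight in $D[0,T]$ and its limit points are continuous.

The first estimate controls sums of kicks uniformly over the order in which the neurons fire. Let $\bo$ be a family of $L$ total orders on a set $A\subset[n]$. A \emph{box} is a set $Q=I_1\cap\dots\cap I_L$, where $I_k$ is an interval of the $k$-th order. It is \emph{$\eta$-thin} if $|I_k|\le\eta n$ for some $k$. For a row $v=(v_j^k)$, put
\[
R_\eta(v,\bo)=\max_{k\le L}\ \max_{Q\ \eta\text{-thin}}\Big|\sum_{j\in Q}(v^k_j-w_n)\Big|.
\]
We write $W_i=(W_{ij})_{j\in[n]}$ for the row of neuron $i$.

\begin{lemma}\label{lem_box}
If $1/K\le\eta\le p/n\le1$, then
\[
\E\max_{|A|=p}\ \max_{\bo}\ \frac1p\sum_{i\in A}R_\eta(W_i,\bo)\le C\eta^{1/3}.
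\]
\end{lemma}

The proof is a chaining argument, given in the Appendix. In the network, the $k$-th order is the order of delivery of the $k$-th spikes, and neurons without such a spike come last. Let $R^i_\eta$ be $R_\eta(W_i,\bo)$ for these orders on $A=[n]$. A run of at most $\eta n$ consecutive deliveries changes $G^i$ by at most $LR^i_\eta$. Therefore
\begin{equation}\label{Gtight}
\text{if $D_n$ is $C$-tight, then so is $G^i$ for a uniformly chosen neuron $i$.}
\end{equation}

\begin{lemma}\label{lem_spike}
Suppose that $(h_n,D_n)$ is $C$-tight.
\begin{itemize}
\item[(i)] The sequence $(h_n,D_n,\nu_n)$ is tight. For every limit point $(h,D,\nu)$, almost surely, $G$ is continuous and (b) holds under $\nu$, and $D(t)=\E_\nu M_{t-d}$ for $t<T$.
\item[(ii)] Fix $u>0$. Consider the expected fraction of neurons for which $X^i_t>1-\gamma$ at some $t\in[S^i_{k-1},T^i_k\wedge T-u]$, for some $k$. It tends to $0$ as $n\to\infty$ and then $\gamma\to0$.
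\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Gtight} the mean of $\nu_n$ is tight, so $\nu_n$ is tight. The formula for $D$ holds at continuity points of its right-hand side, and hence everywhere because $D$ is continuous.

The largest jumps of $D_n$ and $h_n$ tend to $0$ in probability. By Lemma \ref{lem_box}, so does the largest oscillation of the input of a uniformly chosen neuron during the deliveries of one instant. Passing to the limit in \eqref{Xk}, we get $X^{(k)}\le1$ on $[S_{k-1},T_k\wedge T]$, and $X^{(k)}_{T_k}=1$ if $T_k<T$.

It remains to exclude that $X^{(k)}$ touches $1$ earlier. Fix $s<s'<t<T$. We claim that
\begin{equation}\label{notouch}
\prob\Big(i\text{ is active throughout }[s,t],\ \sup_{[s',t]}X^i>1-\gamma\Big)\le \frac{C\gamma}{\sqrt{s'-s}} .
\end{equation}
On this event the network agrees up to time $t$ with the network in which $i$ cannot fire after time $s$. In the latter network the kicks received by $i$ do not depend on the increments of $B^i$ after $s$. Condition on everything except the Gaussian coordinate $\zeta=\int_s^{s'}e^v\,dB^i_v$. By \eqref{Xk}, $\sup_{[s',t]}X^i$ is an increasing function of $\zeta$ with slope at least $c$. It lies in $[1-\gamma,1]$ only for $\zeta$ in an interval of length $C\gamma$. This proves \eqref{notouch}.

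Let $n\to\infty$ and then $\gamma\to0$ in \eqref{notouch}, for all rational $s,s',t$. Since $X^{(k)}$ starts below $1$, we obtain $X^{(k)}<1$ on $[S_{k-1},T_k\wedge T)$ in the limit. This is (b). Part (ii) follows from the portmanteau theorem.
\end{proof}

\section{Rearrangement Approach}\label{sec_sort}

Theorems \ref{thm_delay} and \ref{thm_bal} both rest on the following statement.

\begin{proposition}\label{prop_main}
Let $r>0$ and $d\ge0$, and suppose that $(h_n,D_n)$ is $C$-tight on $[0,T]$. For every limit point $(h,\nu)$ of $(h_n,\nu_n)$, the law $\nu$ is almost surely self-consistent with drive $h$.
\end{proposition}

\subsection{Sorting the Synapses}

Fix $\gamma\in(0,1)$ and $\delta=T/\ell<r$. Cut $[0,T)$ into windows $J_l=[l\delta,(l+1)\delta)$, $0\le l<\ell$, and put $X^i_{0-}=X^i_0$. The window $J_l$ is \emph{critical} for neuron $i$ in each of two cases:
\begin{itemize}
\item a refractory period of $i$ ends in $J_l$;
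\item $i$ is active at time $l\delta-$, and $X^i_{l'\delta-}>1-\gamma$ at some grid time $l'\delta\le l\delta$ of its current active period.
\end{itemize}
Since $\delta<r$, this is decided by the history before $l\delta$. The critical windows of $i$ form at most $2L+1$ disjoint \emph{critical intervals}, at most one for each refractory period and one for each active period.

For $S\subset[n]$ we define the \emph{$S$-modified network}. During a non-critical window $J_l$, a neuron $i\in S$ cannot fire, and its leak $-X^i_t\,dt$ is replaced by $-X^i_{l\delta-}\,dt$. All other rules are unchanged. Thus the voltage at the end of such a window depends on the kicks received in it only through their sum.

The next definitions apply to the original and to the modified networks. Each neuron has at most one spike delivered in each window. Its \emph{pattern} is the word in $\{0,1\}^\ell$ that marks the windows in which this happens. A \emph{class of level $l$} is the set of neurons whose patterns start with a given word of length $l$. List these words in decreasing lexicographic order, and allot to the classes consecutive \emph{blocks} of positions in $[n]$ of the corresponding sizes. The block of a class is then the union of the blocks of its two children, and the child ending in $1$ comes first. A class is \emph{free} for $i$ if its word has no $1$ in a window that is critical for $i$.

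For each $i$ we construct lists $\pi^i_0,\dots,\pi^i_\ell$ of the neurons, starting from $\pi^i_0=(1,\dots,n)$. To obtain $\pi^i_{l+1}$ from $\pi^i_l$, consider each free class of level $l$. Move those of its members that have a spike delivered in $J_l$ to the front of its block, in the order of delivery. Its other members keep their relative order, and nothing else moves. By induction, each free class of level $l$ occupies its block in $\pi^i_l$ and in all later lists. A neuron whose class is no longer free never moves again. The \emph{sorted row} of $i$ is
\[
V^i=\big(W_{i,\pi^i_\ell(p)}\big)_{p\in[n]} .
\]

\begin{lemma}\label{lem_sort}
In the $S$-modified network, $(X^i_0,B^i,V^i)_{i\in S}$ has the same law as $(X^i_0,B^i,W_i)_{i\in S}$.
\end{lemma}

\begin{proof}
Condition on the initial voltages, the Brownian paths, the rows outside $S$, and the unordered entries of each row in $S$. Then $(W_i)_{i\in S}$ is uniform on the finite set of rearrangements of these rows. The map $(W_i)_{i\in S}\mapsto(V^i)_{i\in S}$ sends this set into itself. It suffices to prove that it is injective.

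We reconstruct the spikes from $(V^i)_{i\in S}$. Suppose that we know the spikes before $l\delta$, their order, and the voltages at $l\delta-$. Then we know the lists $\pi^i_l$, and we know for which neurons $J_l$ is critical. If the class of $j$ at level $l$ is not free for $i\in S$, then $j$ is in its final position, so we can read $W_{ij}$ from $V^i$. We now run the dynamics through $J_l$.

Let $J_l$ be critical for $i\in S$. If $j$ is the $q$-th member of a free class to have a spike delivered in $J_l$, then $j$ takes the $q$-th position of its block and stays there. So we can read its kick from $V^i$ at the moment of delivery, and we can follow $X^i$ through the window.

Let $J_l$ be non-critical for $i\in S$. Then $i$ does not fire in $J_l$, and its voltage is not needed until the window ends. By then we know the classes of level $l+1$. For each free class of level $l$, the child ending in $1$ is free and occupies a known block of $V^i$. All members of this child have just used their kick with the same index $k$. The sum of these kicks is therefore the sum of the $k$-th components of $V^i$ over that block. This determines $X^i_{(l+1)\delta-}$.

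By induction we recover the lists $\pi^i_\ell$, and hence the rows $W_i$.
\end{proof}

We now return to the original network. On a non-critical window $J_l$, let $\sqrt{2a_0}\,g^i_t$ be $X^i_{l\delta-}-X^i_t$ truncated to $[-\gamma,\gamma]$. On critical windows let $g^i_t=0$. Put
\[
\hat B^i_t=B^i_t+\int_0^tg^i_s\,ds,\qquad Z^i=\exp\Big(-\int_0^Tg^i\,dB^i-\frac12\int_0^T(g^i)^2\,dt\Big).
\]
Call $i$ \emph{good} if $Z^i\ge e^{-\sqrt\gamma}$ and, in each of its non-critical windows $J_l$, it does not fire and $|X^i_t-X^i_{l\delta-}|\le\gamma$. Let $\bz$ be the vector of the sizes of the classes of level $\ell$.

\begin{lemma}\label{lem_dom}
For each $n$ and each possible value $z$ of $\bz$, let $F_z$ be a measurable function with values in $[0,1]$, and put $\bar F(z)=\E F_z(X^1_0,B^1,W_1)$. Then, as $n\to\infty$,
\[
\frac1n\sum_{i\text{ good}}F_{\bz}(X^i_0,\hat B^i,V^i)\le e^{\sqrt\gamma}\bar F(\bz)+o_{\prob}(1).
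\]
\end{lemma}

\begin{proof}
Fix $z$, and put $U_i=\ind_{i\text{ good}}F_z(X^i_0,\hat B^i,V^i)$ and $q=e^{\sqrt\gamma}\bar F(z)$. Let $S\subset[n]$. If all neurons of $S$ are good, the trajectory is that of the $S$-modified network with $B^i$ replaced by $\hat B^i$ for $i\in S$. By Girsanov's theorem these data have the original law under the measure $\prod_{i\in S}Z^i\cdot\prob$. Since $Z^i\ge e^{-\sqrt\gamma}$ for good neurons, Lemma \ref{lem_sort} gives
\[
\E\prod_{i\in S}U_i\le q^{|S|}\qquad\text{for every }S\subset[n].
\]
Such a bound implies Chernoff's inequality, as in \cite{IK}. Indeed, for $\lambda>0$,
\[
\E e^{\lambda\sum_iU_i}\le\E\prod_i\big(1+(e^\lambda-1)U_i\big)\le\big(1+(e^\lambda-1)q\big)^n .
\]
Hence $\prob(n^{-1}\sum_iU_i\ge q+\ep)\le e^{-2n\ep^2}$. There are at most $(n+1)^{2^\ell}$ values of $z$, and a union bound completes the proof.
\end{proof}

\subsection{Identification of the Limit}

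\begin{proof}[Proof of Proposition \ref{prop_main}]
Work along a subsequence on which $(h_n,D_n,\nu_n)$ converges in law. By Lemma \ref{lem_spike} it remains to prove (a) and (c). Fix dyadic multiples $t_1,\dots,t_q\in(0,T)$ of $T$, and a Lipschitz function $\varphi$ of $(X_0,B,G_{t_1},\dots,G_{t_q})$ with values in $[0,1]$. Take $\ell$ to be a large power of $2$, so that the $t_j$ are grid times, and fix $\eta\in(0,1)$. The constants below may depend on $\varphi$, but not on $\gamma,\delta,\eta$.

\emph{Step 1: Exceptional neurons.} Call $i$ exceptional if it is not good, or if one of its critical intervals contains more than $\eta n$ deliveries. Let $\ep_n$ be the fraction of exceptional neurons. We claim that
\begin{equation}\label{exc}
\lim_{\gamma\to0}\ \limsup_{\delta\to0}\ \limsup_{n\to\infty}\E\ep_n=0 .
\end{equation}
Chebyshev's inequality gives $\prob(Z^i<e^{-\sqrt\gamma})\le C\gamma$. In a non-critical window a neuron is either refractory throughout or starts at a voltage of at most $1-\gamma$. The input of a uniformly chosen neuron is $C$-tight, including its values during simultaneous deliveries. So the other conditions for being good hold with probability tending to $1$ as $n\to\infty$ and $\delta\to0$. Finally, for any $u>0$, Lemma \ref{lem_spike}(ii) shows that all critical intervals have length at most $u+\delta$, except for a fraction of neurons that vanishes with $\gamma$. As $D_n$ is $C$-tight and $u$ is arbitrary, \eqref{exc} follows.

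\emph{Step 2: The input in terms of the sorted row.} Given class sizes $z$, give each position $p$ the pattern of the block of level $\ell$ that contains it. Let $\bo(z)$ consist of the orders of the positions by the window of their $k$-th $1$, for $k\le L$. For a grid time $t$, let $k^p_t(z)$ be the number of $1$'s of $p$ before $t$, and put
\[
\tilde G_t(v,z)=\sum_p\sum_{k\le k^p_t(z)}(v^k_p-w_n).
\]
If $i$ is not exceptional, then
\begin{equation}\label{GG}
|G^i_{t-}-\tilde G_t(V^i,\bz)|\le CR^i_\eta+CR_\eta(V^i,\bo(\bz)).
\end{equation}
To see this, note that a free class of level $\ell$ contributes the same amount to both terms. Each remaining neuron has a spike delivered in a critical interval of $i$. Cut $[0,\infty]$ at $t$ and at the endpoints of the critical intervals. Group the remaining neurons according to the pieces that contain their $L$ delivery times, with a missing time counted as $\infty$. This gives at most $(4L+4)^L$ boxes. Each is $\eta$-thin, and on each the number of spikes delivered before $t$ is constant. The same holds for the remaining positions. This proves \eqref{GG}.

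\emph{Step 3: The central limit theorem.} Apply Lemma \ref{lem_dom} to
\[
F_z(x,B,v)=\min\big\{1,\ \varphi(x,B,\tilde G(v,z))+C\gamma+CR_\eta(v,\bo(z))\big\}.
\]
Lemma \ref{lem_box} gives $\E R_\eta(W_1,\bo(z))\le C\eta^{1/3}$ for each fixed $z$ and large $n$. Put $\Phi_n(z)=\E\varphi(X^1_0,B^1,\tilde G(W_1,z))$. Using \eqref{GG} and $\|\hat B^i-B^i\|_\infty\le C\gamma$, we obtain
\begin{equation}\label{upper}
\langle\nu_n,\varphi\rangle\le\Phi_n(\bz)+C\sqrt\gamma+C\eta^{1/3}+\frac Cn\sum_iR^i_\eta+\ep_n+o_{\prob}(1).
\end{equation}
For fixed $z$, the vector $(\tilde G_{t_j}(W_1,z))_j$ is a sum of $n$ independent centered vectors of size at most $CK^{-1/2}$. Write $v_n=n\Var(W^1_{11})$ and $c_n=n\Cov(W^1_{11},W^2_{11})$. Its covariance at the times $t,t'$ is
\[
\frac1n\sum_p\Big[(v_n-c_n)\,k^p_{t\wedge t'}(z)+c_n\,k^p_t(z)\,k^p_{t'}(z)\Big].
\]
At $z=\bz$ the positions carry the same patterns as the neurons. So this expression converges, jointly with $\nu_n$, to the right-hand side of \eqref{cov} computed under $\nu$. Here we use that $D$ is continuous. Let $\mathcal N(\nu)$ be the product of $\fin$, the Wiener measure, and the centered Gaussian law with this covariance. Lindeberg's theorem gives $\Phi_n(\bz)\to\langle\mathcal N(\nu),\varphi\rangle$.

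In \eqref{upper} let $n\to\infty$, then $\delta\to0$, then $\gamma\to0$, and finally $\eta\to0$. By \eqref{exc} and Lemma \ref{lem_box},
\[
\E\big(\langle\nu,\varphi\rangle-\langle\mathcal N(\nu),\varphi\rangle\big)_+=0 .
\]
Replacing $\varphi$ by $1-\varphi$ gives $\langle\nu,\varphi\rangle=\langle\mathcal N(\nu),\varphi\rangle$ almost surely. Countably many such $\varphi$ determine the law of $(X_0,B,G)$, so (a) and (c) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_delay}]
For $T=d$ we have $D_n=0$ and $G^i=0$, and the claim follows from Proposition \ref{prop_main}. Suppose that it holds for some $T\ge d$. Since $m$ is continuous and $m_n$ is monotone, $m_n\to m$ uniformly on $[0,T-d/2]$ in probability. Hence $(h_n,D_n)$ converges uniformly on $[0,T+d/2]$ to a continuous limit. By Lemma \ref{lem_spike} and Proposition \ref{prop_main}, $\nu_n$ is tight on this interval, and its limit points are self-consistent with the required drive.

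For such a law, the drive and the covariance \eqref{cov} on $[0,T+d/2]$ depend only on its restriction to $[0,T-d/2]$. By (a) and (b) the law is therefore unique. This proves the claim for $T+d/2$, and the theorem follows by induction.
\end{proof}

\subsection{The Balanced Network}

\begin{proof}[Proof of Theorem \ref{thm_bal}]
Here $D_n=m_n$ and
\begin{equation}\label{hbal}
h_n(t)=\beta_n\big(N_*t-m_n(t)\big).
\end{equation}
It suffices to prove that $h_n$ is $C$-tight. Then (i) follows from \eqref{hbal}, and (ii) from Lemma \ref{lem_spike} and Proposition \ref{prop_main}. Put $Y^i=\sqrt{2a_0}B^i+G^i$. The voltages have no upward jumps, and almost surely no two spikes are simultaneous. Let $u_1<u_2<\cdots$ be the spike times in $[0,T]$, and put $h^p=h_n(u_p-)$. The function $h_n$ increases between spikes and falls by $\beta_n/n\to0$ at each spike.

\emph{Step 1: The drive cannot fall quickly.} We claim that for small $\alpha$ and large $n$, with probability at least $1-C\alpha^{1/12}$,
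\begin{equation}\label{nodrop}
h^p-h^q<\Big(\frac{q-p}n\Big)^{1/4}\qquad\text{whenever }0<q-p\le\alpha n .
\end{equation}
Suppose not, and take a violating pair for which $a=(q-p)/n$ is minimal. Then
\[
a^{1/4}\le h^p-h^q=\beta_n\big(a-N_*(u_q-u_p)\big).
\]
Hence $a\ge cK^{-2/3}$ and $u_q-u_p\le a/N_*<r$. In particular the spikes $p,\dots,q$ come from distinct neurons.

Let $q-an/2\le p'\le q$. By minimality,
\[
h^{p'}\le h^q+(a/2)^{1/4}\le h^p-ca^{1/4},\qquad\inf_{[u_p,u_q)}h_n\ge h^p-a^{1/4}-\beta_n/n .
\]
Consider the neuron $i$ that fires at $u_{p'}$. Its leak is negative while its voltage is positive. If the voltage is positive on $[u_p,u_{p'})$, the first inequality shows that $Y^i$ increases by at least $ca^{1/4}$ from $u_p-$ to $u_{p'}-$. Otherwise start from the last time at which the voltage is $0$. The two inequalities show that $Y^i$ then increases by at least $1/2$. So for at least $an/2$ of these neurons, $Y^i$ oscillates by $ca^{1/4}$ between $u_p-$ and $u_q$.

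Choose a power of two $a'$ with $a+1/n\le a'\le4a$. Then $a'\ge1/K$ for large $n$. One of the following two events must occur.

The first is that $ca'n$ of the Brownian motions oscillate by $c(a')^{1/4}$ on some interval of length $a'/N_*$. For one Brownian motion this has probability at most $C(a')^{-1}\exp(-c(a')^{-1/2})\le C(a')^2$. By Markov's inequality the event has probability at most $Ca'$.

The second is that $G^i$ oscillates by $c(a')^{1/4}$ between $u_p-$ and $u_q$ for $ca'n$ of the neurons that fire the spikes $p,\dots,q$. Enlarge the set of neurons that fire these spikes to a set $A$ of size $\lceil a'n\rceil$. The increments of $G^i$ in question are sums over $L$ boxes of $A$ that are $a'$-thin. By Lemma \ref{lem_box} with $\eta=a'$, the event has probability at most $C(a')^{1/3-1/4}$.

Summing over the powers of two $a'\le4\alpha$ proves \eqref{nodrop}. Since $m_n(T)\le L$, it follows that $\sup_{s<t}(h_n(s)-h_n(t))$ is bounded in probability. By \eqref{hbal}, uniformly in $s<t\le T$,
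\begin{equation}\label{ratebound}
m_n(t)-m_n(s)\le N_*(t-s)+o_{\prob}(1).
\end{equation}
We record four consequences.
\begin{itemize}
\item By \eqref{nodrop} and \eqref{ratebound}, the largest fall of $h_n$ over intervals of length $u$ tends to $0$ in probability as $n\to\infty$ and then $u\to0$.
\item By \eqref{Gtight}, $Y^i$ is $C$-tight for a uniformly chosen $i$.
\item For such an $i$, $\inf X^i$ is bounded in probability, because the leak is positive when $X^i<0$.
\item Since $N_*r<1$, there are $\kappa,u_0>0$ with the following property. With probability tending to $1$, on every interval of length at most $u_0$ at least $\kappa n$ neurons are active throughout.
\end{itemize}

\emph{Step 2: Neurons near the threshold prevent a quick rise.} Fix small $\ep,\ep'>0$. Call an active neuron \emph{ready} at time $s$ if $X^i_s\ge1-4\ep$. Given $c_0>0$, the following holds for all small $\delta$ with probability at least $1-\ep'-o(1)$:
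\begin{equation}\label{ready}
\text{if $c_0n$ neurons are ready at time $s$, then }h_n(t)-h_n(s)\le6\ep\text{ for }t\in[s,s+2\delta].
\end{equation}
Indeed, suppose that the rise exceeds $6\ep$. The leak lowers a voltage by at most $2\delta<\ep$. So every ready neuron for which $Y^i$ oscillates by at most $\ep$ on intervals of length $2\delta$ fires in $[s,t]$. For small $\delta$ there are $c_0n/2$ such neurons with the stated probability, and this contradicts \eqref{ratebound}.

A positive fraction of the neurons is ready at time $0$, because $1$ lies in the support of $\fin$. We can therefore choose $u\le\min(\ep,u_0)$ and $A_0$ such that the following event $\mathcal E$ has probability at least $1-2\ep'-o(1)$:
\begin{itemize}
\item $h_n\le6\ep$ on $[0,2u]$, and $h_n$ falls by at most $\ep$ on intervals of length $u$;
\item for all but $\kappa n/2$ neurons, $X^i\ge-A_0$, $|B^i|\le A_0$, and $Y^i$ oscillates by at most $\ep$ on intervals of length $u$.
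\end{itemize}

\emph{Step 3: There are always ready neurons.} We show that there is $c_0>0$ such that, for each fixed $s\in[u,T]$,
\begin{equation}\label{manyready}
\prob(\mathcal E,\text{ fewer than $c_0n$ neurons are ready at time }s)\to0 .
\end{equation}
Let $U$ be the set of neurons that are active throughout $[s-u,s]$. Decompose $B^i$ on this interval into its bridge and its increment $\zeta^i$. As long as $i$ does not fire, raising $\zeta^i$ by one raises $X^i_v$ by
\[
\chi(v)=\sqrt{2a_0}\,\big(1-e^{-(v-s+u)}\big)/u,
\]
which increases with $v$. Condition on $U$ and on all the data except $(\zeta^i)_{i\in U}$. The inputs are those of the network in which the neurons of $U$ cannot fire after time $s-u$, so they are determined. The $\zeta^i$, $i\in U$, are therefore independent Gaussian variables, each conditioned to lie below a known value $\zeta^i_*$.

Call $i\in U$ regular if $|\zeta^i_*|\le2A_0+(1+A_0)/\chi(s)$ and the choice $\zeta^i=\zeta^i_*$ gives $X^i_s\ge1-3\ep$. This property is determined by the conditioning. On $\mathcal E$, every $i\in U$ that satisfies the bounds in the second item is regular. Indeed, its voltage falls by at most $2\ep+u\le3\ep$ on $[s-u,s]$. This remains true when $\zeta^i$ is raised to $\zeta^i_*$, and then the supremum of the voltage is $1$. Moreover $(\zeta^i_*-\zeta^i)\chi(s)\le1+A_0$. So on $\mathcal E$, up to an event of vanishing probability, there are $\kappa n/2$ regular neurons.

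A regular neuron is ready if $\zeta^i\ge\zeta^i_*-\ep/\chi(s)$. These events are conditionally independent, and their probabilities are bounded below. Chebyshev's inequality gives \eqref{manyready}.

Finally, choose $\delta\le u$ as in \eqref{ready} for this $c_0$, and apply \eqref{manyready} on a grid of mesh $\delta$ in $[u,T]$. With probability at least $1-3\ep'-o(1)$ we get $|h_n(t)-h_n(s)|\le7\ep$ whenever $|t-s|\le\delta$. Since $h_n(0)=0$, the sequence $h_n$ is $C$-tight.
\end{proof}

\section{The Fokker-Planck Equation}\label{sec_FP}

\subsection{Mild Solutions}

\begin{proof}[Proof of Theorem \ref{thm_FP}]
Put
\[
\xi_s=\int_0^se^v\,d\big(\sqrt{2a_0}B_v+G_v\big),\qquad y_s=e^sX_s-H(s).
\]
While the neuron is active, $y$ has the same increments as $\xi$. The neuron fires when $y$ hits $y_F$, and it becomes active again on the curve $y_R$.

Suppose that $\rho=0$ or $t\le d+r$. In the second case $M_{t-d}\le1$. In both cases \eqref{cov} reduces to $\E G_sG_{s'}=2a_1m(s\wedge s'-d)$ on $[0,t]$. So $\xi$ has independent increments and variance $2\theta$. For a test function $\phi$, put $\psi(s,\cdot)=\Gamma_{\theta(t)-\theta(s)}*\phi$. By It\^o's formula,
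\[
\ind_{\text{active at }s}\,\psi(s,y_s)+\sum_{T_k\le s}\psi(T_k,y_F(T_k))-\sum_{k\ge1,\,S_k\le s}\psi(S_k,y_R(S_k))
\]
is a martingale on $[0,t]$. Taking expectations gives \eqref{mild}.

Now let $\rho>0$ and $t>d+r$. We compare the left tails of the two sides of \eqref{mild}. By \eqref{cov},
\[
V:=\Var\xi_t=2\theta(t)+2a_1\rho\,\E\sum_{k\ne k'}e^{T_k+T_{k'}+2d}\,\ind_{T_k\vee T_{k'}\le t-d}.
\]
The Wiener measure has full support and $t-d>r$, so $\prob(T_2\le t-d)>0$. Hence $V>2\theta(t)$.

The same computation gives $\Cov(\xi_s,\xi_t)\ge2a_0s$ for $s\le t$. Write $\xi_s=k(s)\xi_t+\xi^\perp_s$, where $k(s)\ge2a_0s/V$ and $\xi^\perp$ is continuous and independent of $\xi_t$. If $\xi_t\le-\lambda$ and
\[
X_0+\xi^\perp_s-\lambda k(s)<y_F(s)\qquad\text{for all }s\le t,
\]
then the neuron has not fired by time $t$, and $y_t\le1-\lambda$. The displayed event is independent of $\xi_t$. Its probability tends to $1$ as $\lambda\to\infty$, because $X_0<1=y_F(0)$. So $u(\cdot,t)$ gives mass at least $\exp(-(1+o(1))\lambda^2/2V)$ to $(-\infty,1-\lambda]$.

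The curve $y_R$ and the support of $\fin$ are bounded. So the right-hand side of \eqref{mild} gives this set mass at most $\exp(-(1+o(1))\lambda^2/4\theta(t))$. Since $V>2\theta(t)$, the two sides differ.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_no}]
Along the subsequence, $(h_n,D_n)$ is $C$-tight. By Proposition \ref{prop_main}, a limit point $\nu$ is self-consistent with mean count $m$ and drive $\mu t+bm(t-d)$. Under $\nu$, the time $t$ is almost surely neither a spike time nor the end of a refractory period. By \eqref{Xk}, the law of the active voltage at time $t$ under $\nu$ is therefore $f(\cdot,t)$. Now apply Theorem \ref{thm_FP}(ii).
\end{proof}

\subsection{Classical Solutions and Blow-up}

\begin{proof}[Proof of Theorem \ref{thm_inst}]
A neuron with cumulative input $I$ satisfies $X\ge-C-2\sup|I|$, and each spike lowers its voltage by at least $1$. On bounded intervals of the clock $\tau$ this gives
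\begin{equation}\label{Mbound}
M_\tau\le C\big(1+\sup_{\sigma\le\tau}|I_\sigma|\big),
\end{equation}
both in the network and for \eqref{tauX}. In particular $\fm$ is finite. It is continuous by the argument used for $m$ in Section \ref{sec_pre}.

\emph{Step 1: An integral equation for the flux.} Consider a solution of \eqref{tauX}--\eqref{clock}. In Steps 1 and 2 we regard all quantities as functions of $s=\int_0^\tau e^{2\ft}d\sigma$, and we work on a bounded interval. Put
\[
H=\int_0^{\cdot}e^{\ft}(\mu\,d\ft+b\,d\fD),\qquad y_F=e^{\ft}-H,\qquad y_R=-H .
\]
These curves are Lipschitz, since $0\le\ft'\le1/a_0$ and
\begin{equation}\label{Hprime}
H'=(\mu-ba_0/a_1)\,e^{\ft}\,\ft'+(b/a_1)\,e^{-\ft}.
\end{equation}
The process $e^{\ft}X-H$ is a Brownian motion of variance $2s$ that is reset from $y_F$ to $y_R$. As in the proof of Theorem \ref{thm_FP}, its density is
\begin{equation}\label{pot}
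u(y,s)=\Gamma_s*\fin(y)-\int_0^s\big[\Gamma_{s-\sigma}(y-y_F(\sigma))-\Gamma_{s-\sigma}(y-y_R(\sigma))\big]\,d\fm(\sigma).
\end{equation}
This vanishes for $y>y_F(s)$. Differentiate in $y$ at $y=y_F(s)+\ep$. With $\omega=y_F(s)-y_F(\sigma)$, the singular kernel is
\[
-\Gamma'_{s-\sigma}(\ep+\omega)=\frac{\ep}{2(s-\sigma)}\Gamma_{s-\sigma}(\ep+\omega)+\frac{\omega}{2(s-\sigma)}\Gamma_{s-\sigma}(\ep+\omega).
\]
We have $|\omega|\le C(s-\sigma)$ and $\int_0^\infty(\ep/v)\Gamma_v(\ep)\,dv=1$. So as $\ep\to0$ the first term, viewed as a measure in $s$, converges weakly to $\frac12\delta_\sigma$ with bounded mass. The second term is dominated by $C(s-\sigma)^{-1/2}$. The other kernels are bounded, because $y_F(s)-y_R(\sigma)\ge1-C(s-\sigma)$ and $y_F(s)-x\ge c-Cs$ on the support of $\fin$. We conclude that $d\fm=q\,ds$, where
\begin{equation}\label{volterra}
\begin{aligned}
q(s)={}&-2\,\Gamma'_s*\fin(y_F(s))\\
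&+2\int_0^s\big[\Gamma'_{s-\sigma}(y_F(s)-y_F(\sigma))-\Gamma'_{s-\sigma}(y_F(s)-y_R(\sigma))\big]q(\sigma)\,d\sigma .
\end{aligned}
\end{equation}
This is the integral equation used for classical solutions in \cite{CGGS}. It gives $q(s)\le C+C\int_0^s(s-\sigma)^{-1/2}q(\sigma)\,d\sigma$, and one iteration shows that $q$ is bounded. By \eqref{volterra}, $q$ is then continuous with $q(0)=0$.

\emph{Step 2: Uniqueness.} Take two solutions that agree on $[0,s_0]$, mark the second by a tilde, and put $\Delta=|\ft'-\tilde\ft'|$. By \eqref{Hprime},
\[
|y_F'-\tilde y_F'|(s)+|y_R'-\tilde y_R'|(s)\le C\Delta(s)+C\int_0^s\Delta .
\]
Since $|\Gamma''_v|\le Cv^{-3/2}$, the singular kernels in \eqref{volterra} differ by at most $C(s-\sigma)^{-3/2}\int_\sigma^s|y_F'-\tilde y_F'|$. The other kernels differ by at most $C\int_0^s\Delta$. Fubini's theorem gives
\[
|q-\tilde q|(s)\le C\int_{s_0}^s(s-\sigma)^{-1/2}\big(\Delta+|q-\tilde q|\big)(\sigma)\,d\sigma .
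\]
Let $\|\cdot\|$ be the norm of $L^1(s_0,s_0+\delta)$. For small $\delta$ we get $\|q-\tilde q\|\le C\sqrt\delta\,\|\Delta\|$.

By \eqref{clock}, $a_0\ft$ is the running maximum of $z(s)=\int_0^s(e^{-2\ft}-a_1q)$. We use a contraction property of the running maximum that is familiar from hysteresis theory \cite{Krejci}. Put $Q=a_0\ft-z\ge0$. Almost everywhere,
\[
a_0\Delta+|Q-\tilde Q|'\le|z'-\tilde z'| .
\]
Indeed, where $Q>\tilde Q$ we have $\ft'=0$, and the left side equals $\tilde z'-z'$. The case $Q<\tilde Q$ is symmetric. Where $Q=\tilde Q$ we have $Q'=\tilde Q'$ almost everywhere, and equality holds. Integrating,
\[
a_0\|\Delta\|\le2\delta\|\Delta\|+a_1\|q-\tilde q\|\le C\sqrt\delta\,\|\Delta\| .
\]
So $\Delta=0$ on $[s_0,s_0+\delta]$ for small $\delta$. Since $\tau=\int_0^se^{-2\ft}$, uniqueness follows.

\emph{Step 3: Existence and convergence.} Let $\xi_{ip}$ be the kick that the $p$-th delivered spike gives to neuron $i$. Each delivery uses weights that have not been used before. So the $\xi_{ip}$ are i.i.d.\ and independent of the initial voltages and the Brownian motions. With $\Sigma^i(v)=\sum_{p\le nv}\xi_{ip}$, the cumulative input of neuron $i$ is
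\[
\mu_n\ft_n(\tau)+\sqrt{2a_0}\,B^i_{\ft_n(\tau)}+\Sigma^i(\fD_n(\tau)).
\]
The triples $(X^i_0,B^i,\Sigma^i)$ are i.i.d. By the invariance principle, $\Sigma^i(v)$ converges in law to $bv+\sqrt{2a_1}B'_v$, where $B'$ is a Brownian motion. By Doob's inequality its local supremum has bounded second moment. Every subsequence therefore has a further subsequence along which, almost surely, the empirical law of the triples converges and the local suprema of $|B^i|+|\Sigma^i|$ are uniformly integrable under it. Fix such a realization.

The clocks $(\ft_n,\fD_n)$ are uniformly Lipschitz. Let $(\ft,\fD)$ be a limit point. The empirical law of the inputs converges to the law of $\mu\ft+b\fD+\sqrt{2a_0}B_{\ft}+\sqrt{2a_1}B'_{\fD}$. Since $a_0\ft+a_1\fD=\tau$, this is the input in \eqref{tauX}.

By the strong Markov property and the law of the iterated logarithm, the solution of \eqref{tauX} would exceed $1$ immediately after each spike if it were not reset. At such a path the spike times are continuous under locally uniform convergence of the input and the clock, as one sees by induction on the spikes. The voltage is continuous in the same sense away from the spike times. Together with \eqref{Mbound}, this gives $\fm_n\to\fm$ pointwise, and hence locally uniformly. Now \eqref{clockn} yields \eqref{clock}.

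So a solution exists, and by Step 2 the whole sequence converges to it in probability. At a continuity point of $\tau(\cdot)$ we have $\sup\{\tau:\ft_n(\tau)\le t\}\to\tau(t)$. Almost surely the limit neuron does not fire at $\tau(t)$, and (i) follows.

\emph{Step 4: The classical solution.} By Step 1, $g=d\fm/d\tau=e^{2\ft}q$ is continuous and $g(0)=0$. Let $\tau^*\in(0,\infty]$ be the first time at which $a_1g=1$, and put $T^*=\ft(\tau^*)$. On $[0,\tau^*)$, \eqref{clock} gives $\fD=\fm$ and $a_0\,d\ft/d\tau=1-a_1g>0$. Hence
\[
N=\frac{a_0g}{1-a_1g}=(a_0+a_1N)\,g,\qquad\frac{d\tau}{dt}=a_0+a_1N .
\]
If $\tau^*<\infty$, then $N\to\infty$ at $T^*$. If $\tau^*=\infty$ and $T^*<\infty$, then $\int_0^{T^*}N=\infty$.

The integrals in \eqref{pot} are single-layer heat potentials with continuous density $q$ on Lipschitz curves. Such a potential is continuous and solves the heat equation off its curve. On the curve its left derivative exceeds its right derivative by $q$; see \cite[p.~217, Lemma 1]{Friedman}. Since $u=0$ to the right of $y_F$,
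\[
u(y_F,s)=0,\qquad-\partial_yu(y_F^-,s)=q(s)=\partial_yu(y_R^-,s)-\partial_yu(y_R^+,s).
\]
Substituting $f(x,t)=e^tu(e^tx-H,s)$ gives (ii).

\emph{Step 5: Global time.} Let $\phi=0$ on $(-\infty,-A]$. Let $\phi'$ increase linearly from $0$ to $1$ on $[-A,0]$, and let $\phi'=1$ on $[0,1]$. Each reset lowers $\phi(X)$ by $1$. By It\^o's formula,
\[
0\le\E\phi(X_\tau)\le\phi(1)+(|\mu|+A)\,\ft(\tau)+b_+\fD(\tau)+\tau/A-\fm(\tau).
\]
By \eqref{clock} we have $\fD\le\fm$. Hence $(1-b_+-a_1/A)\fD\le C_A(1+\ft)$. If $b<1$, a large $A$ gives $\tau\le C(1+\ft(\tau))$ for all $\tau$. This proves (iii).
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_box}]
Write $\bar W=W-w_n$. For $0\le\lambda\le\sqrt K$, \eqref{weights} gives
\begin{equation}\label{mgf}
\E e^{\pm\lambda\bar W^k_{ij}}\le e^{C\lambda^2/n},\qquad\E e^{\lambda|\bar W^k_{ij}|}\le e^{CK/n}.
\end{equation}
Let $l_0=\lfloor\log_2(1/\eta)\rfloor$ and $l_1=\lfloor\log_2K\rfloor$. For $l_0\le l\le l_1$ and each of the $L$ orders, put the element of rank $x$ in the cell of level $l$ with index $\lceil x2^l/n\rceil$. The cells are nested. There are at most $2^l$ cells of level $l$ in each order, and each has at most $2n2^{-l}$ elements.

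Given an $\eta$-thin box $Q$, enlarge each $I_k$ to the union of the cells of level $l$ that it meets, and call the resulting box $Q_l$. Then $Q_{l_0}\supset\dots\supset Q_{l_1}\supset Q$, and
\[
|Q_{l_0}|\le Cn2^{-l_0},\qquad|Q_{l-1}\setminus Q_l|\le Cn2^{-l}.
\]
Moreover $Q_{l_1}\setminus Q$ is covered by $2L$ cells of level $l_1$.

A \emph{configuration} of level $l$ consists of the set $A$ and the $L$ cell indices of each of its elements. Since $n/p\le2^{l_0+1}$, the number of configurations is at most $\binom np2^{lLp}\le e^{Cp(l+1)}$. Fix one. It leaves at most $2^{2Ll}$ possibilities for the set $Q_{l-1}\setminus Q_l$, or for $Q_{l_0}$ when $l=l_0$. Let $F_i$ be the largest value of $|\sum_j\bar W^k_{ij}|$ over these sets and over $k\le L$. The $F_i$ are independent. With $\lambda=2^{l/2}$, \eqref{mgf} gives $\E e^{\lambda F_i}\le e^{C(l+1)}$. By Jensen's inequality,
\[
\E\max_{\text{conf.}}\frac1p\sum_{i\in A}F_i\le\frac1{\lambda p}\log\sum_{\text{conf.}}\prod_{i\in A}\E e^{\lambda F_i}\le C(l+1)2^{-l/2}.
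\]
At level $l_1$ a cell has at most $Cn/K$ elements. By the second bound in \eqref{mgf}, the same estimate then holds when $F_i$ is the largest sum of $|\bar W^k_{ij}|$ over a cell. This controls $Q_{l_1}\setminus Q$. Summing over $l$ gives the bound $C(l_0+1)2^{-l_0/2}\le C\eta^{1/3}$.
\end{proof}

\end{document}
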